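\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\any}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Toric $\Spin(7)$-manifolds without flat models}
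\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the two structure theorems of Madsen and Swann for
  $\Spin(7)$-manifolds with an effective multi-Hamiltonian four-torus action.
  That the multi-moment map induces a local homeomorphism from the orbit space
  to $\bR^4$ is deduced from the fact that removing finitely many lines from a
  four-ball leaves it simply connected. No comparison with a flat model is
  needed. The equations of the Gibbons--Hawking type ansatz are read off from
  a single formula for the derivative of the four-form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Gibbons and Hawking~\cite{GH} showed how to build hyperK\"ahler four-manifolds
with circle symmetry from a harmonic function of the moment map. For torus
actions in higher dimensions, Bielawski~\cite{Bie} found that the hyperK\"ahler
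moment map continues to give topological coordinates on the orbit space, even at
singular orbits. Using multi-moment maps~\cite{MSmm}, Madsen and Swann carried
this picture over to holonomy $\G_2$ in~\cite{MSG2} and to holonomy $\Spin(7)$
in~\cite{MS}.

The latter paper contains two theorems on a $\Spin(7)$-manifold $M$ with an
effective multi-Hamiltonian action of $T^4$. One describes the geometry on the
set of free orbits by a positive definite $4\times4$-matrix $V$ subject to two
systems of PDEs. The other states that the multi-moment map $\nu$ induces a
local homeomorphism $M/T^4\to\bR^4$. Our purpose is to give simple,
self-contained proofs of both; they appear below as
Theorems~\ref{thm:ansatz} and~\ref{thm:orbit}.

The difficulty in the second theorem is that $d\nu$ degenerates at singular
orbits. In~\cite[\S4]{MS} this is handled by writing down a flat model for each
orbit type, normalising the covariant derivatives of the Killing fields, matching
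derivatives of $\nu$ with those of the model up to order four, and then invoking
the local analysis of~\cite[\S4.4]{MSG2}. We know of no other proof. In
\S\ref{sec:sing} we replace all of these steps by one observation. The critical
values of $\nu$ lie locally on at most three straight lines, and these have
codimension three. Over the rest of a small ball, $\nu$ induces a connected
covering of a simply connected space, so it has just one sheet. There is no need
even to know beforehand that $M/T^4$ is a manifold. The corresponding result
for $\G_2$ becomes a corollary, rather than an ingredient.

Covering arguments of this type are classical in the study of branch sets of
light open maps; see Church and Hemmingsen~\cite{CH}, and~\cite{AP} for a recent
account. What we add is that the defining equation of $\nu$ supplies everything
such an argument needs. For related results on orbit spaces of toric nearly
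K\"ahler manifolds, see Dixon~\cite{Dix}.

For the first theorem, \cite[\S3.1]{MS} records the outcome of a calculation in
components. In \S\ref{sec:local} we give a complete derivation in about a page,
by expressing the four-form through the $2\times2$-minors of $V$. The resulting
formulae for the curvature and for the second order equation have the same shape
as the $\G_2$ formulae in~\cite[\S3.1]{MSG2}, whose form is credited there to a
referee.

The statements proved here are due to Madsen and Swann, and we keep their
notation. The linear algebra in \S\ref{sec:actions} and the choice of frame in
Proposition~\ref{prop:form} also follow their approach, but no result
of~\cite{MSG2,MS} is assumed. Numbering in~\cite{MS} refers to the 2018 preprint.

\section{Multi-Hamiltonian four-torus actions}
\label{sec:actions}

On $\bR^8=\bC^4$, with coordinates $z_j=x_j+iy_j$, $j=0,\dots,3$, put
\begin{equation}
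  \label{eq:Phi0}
  \Phi_0=\tfrac12\Bigl(\sum_j dx_j\wedge dy_j\Bigr)^2
  +\im(dz_0\wedge dz_1\wedge dz_2\wedge dz_3).
\end{equation}
This is the four-form of~\cite{MS}, with $dx=(-e^4,e^1,e^2,e^3)$ and
$dy=(e^0,e^5,e^6,e^7)$. Its stabiliser is $\Spin(7)$, which preserves the
Euclidean metric. A $\Spin(7)$-structure on a connected eight-manifold $M$ is a
four-form $\Phi$ modelled pointwise on $\Phi_0$. It determines a metric $g$, and
is torsion-free exactly when $d\Phi=0$~\cite{Fer}.

We use the following standard facts~\cite{Bry,HL}. The group $\Spin(7)$ has rank
three and is transitive on orthonormal $k$-frames for $k\leqslant3$. The
stabiliser of $\partial_{x_0}$ is $\G_2$, of rank two. The stabiliser of
$(\partial_{x_0},\partial_{y_0})$ is $\SU(3)$ acting on $(z_1,z_2,z_3)$, so that
of $(\partial_{x_0},\partial_{y_0},\partial_{x_1})$ is $\SU(2)$ acting on
$(z_2,z_3)$. Contracting~\eqref{eq:Phi0} with these frames gives:
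\begin{enumerate}[label=(\alph*)]
\item\label{it:pair} For an orthonormal pair $X,Y$, the stabiliser acts as
  $\SU(3)$ on the orthogonal complement $\bC^3$, and $\Phi_0(X,Y,\any,\any)$ is
  the K\"ahler form of this $\bC^3$.
\item\label{it:triple} For an orthonormal triple $X,Y,Z$, the \emph{cross
  product}, dual to $\Phi_0(X,Y,Z,\any)$, is a unit vector orthogonal to the
  triple. The stabiliser fixes it and acts as $\SU(2)$ on the remaining $\bC^2$.
\end{enumerate}
In~\ref{it:triple}, the unit vectors of $\bC^2$ are precisely those completing
$X,Y,Z$ to an orthonormal four-frame that is \emph{isotropic}, meaning that
$\Phi_0$ vanishes on it. As $\SU(2)$ is simply transitive on $S^3$, we get:
\begin{enumerate}[resume,label=(\alph*)]
\item\label{it:quad} $\Spin(7)$ is simply transitive on isotropic orthonormal
  four-frames. One such frame is $(\partial_{y_0},\dots,\partial_{y_3})$.
\end{enumerate}

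Let $T=T^4$ act on $M$ preserving $\Phi$. Write $U_0,\dots,U_3$ for the vector
fields given by a basis of its Lie algebra, and $\xi_p$ for their span at $p$.

\begin{definition}[\cite{MS}]
  We call $(M,\Phi)$ a \emph{toric $\Spin(7)$-manifold} if $d\Phi=0$, the action
  is effective, and there is an invariant map $\nu\colon M\to\bR^4$, the
  \emph{multi-moment map}, with
  \begin{equation}
    \label{eq:nu}
    d\nu_i=(-1)^i\,\Phi(U_j,U_k,U_\ell,\any)
  \end{equation}
  for each cyclic permutation $(ijk\ell)$ of $(0123)$.
\end{definition}

A change of basis alters $\nu$ by a linear map, which lies in $\GL(4,\bZ)$ if
both bases are integral. Invariance of $\nu$ gives $\Phi(U_0,U_1,U_2,U_3)=0$.

\begin{lemma}
  \label{lem:stab}
  Let $p$ be a point of a toric $\Spin(7)$-manifold, with stabiliser $H$ and
  normal space $N=\xi_p^\perp$. Then one of the following holds:
  \begin{enumerate}
  \item $H$ is trivial;
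  \item $H\cong S^1$ and $N=\bR\oplus\bC^2$, where $\bR$ is spanned by the cross
    product of a basis of $\xi_p$, and $H$ acts as the diagonal subgroup of
    $\SU(2)$;
  \item $H\cong T^2$ and $N=\bC^3$, where $H$ acts as the diagonal subgroup of
    $\SU(3)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An isometry of a connected manifold is determined by its one-jet at a point,
  so $H$ acts faithfully on $T_pM$. Thus $H$ is a closed Abelian subgroup of
  $\Spin(7)$. It fixes each vector of $\xi_p$, and $\dim\xi_p=4-\dim H$. From
  $\dim H\leqslant3$ we get $\xi_p\ne0$, so $H\leqslant\G_2$ and
  $\dim H\leqslant2$.

  If $\dim H=0$, then $H$ is trivial by~\ref{it:quad}. If $\dim H$ is $1$ or $2$,
  then $H$ lies in $\SU(2)$ or $\SU(3)$, respectively, by \ref{it:triple}
  and~\ref{it:pair}. Its identity component is then a maximal torus. This is its
  own centraliser, and so is all of $H$.
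\end{proof}

By the slice theorem~\cite[Ch.~VI]{Bre}, for small $\rho$ the normal exponential
map identifies an invariant neighbourhood of the orbit of $p$ equivariantly with
\begin{equation*}
  \cT=T\times_H\{v\in N:\abs v<\rho\}.
\end{equation*}
We call $\cT$ a \emph{tube} and write $r=\abs v$. The stabiliser of $[t,v]$ is
the stabiliser of $v$ in $H$. In case~(ii) this is non-trivial only for
$v\in\bR$, and in case~(iii) only for $v$ on one of the three complex coordinate
axes. Hence the set $M_0$ of points with trivial stabiliser is open and dense.
It is a principal $T$-bundle over $M_0/T$.

\section{Local characterisation on the free orbits}
\label{sec:local}

On $M_0$, put $B_{ab}=g(U_a,U_b)$ and $V=B^{-1}$. Let
$\theta=(\theta_0,\dots,\theta_3)^t$ be the connection form with
$\theta_a(U_b)=\delta_{ab}$ and kernel $\xi^\perp$. In this section repeated
indices are summed over $0,\dots,3$. We abbreviate $\theta_a\wedge\theta_b$ to
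$\theta_{ab}$, etc., and with $\varepsilon_{0123}=1$ we set
\begin{gather*}
  \mu=d\nu_{0123},\qquad
  \mu_i=\tfrac16\varepsilon_{ijk\ell}\,d\nu_{jk\ell},\qquad
  \mu_{ij}=\tfrac12\varepsilon_{ijk\ell}\,d\nu_{k\ell},\\
  \Theta_a=\tfrac16\varepsilon_{abce}\,\theta_{bce},\qquad
  \Theta_{ab}=\tfrac12\varepsilon_{abce}\,\theta_{ce}.
\end{gather*}

\begin{proposition}
  \label{prop:form}
  The multi-moment map induces a local diffeomorphism $M_0/T\to\bR^4$, and on
  $M_0$ we have
  \begin{align}
    \label{eq:Phi}
    \Phi&=\det(V)\,\theta_a\wedge\mu_a+\Theta_a\wedge d\nu_a
          +\tfrac12\det(V)\,(d\nu^tB\theta)^2,\\
    \label{eq:g}
    g&=\theta^tB\theta+\det(V)\,d\nu^tB\,d\nu.
  \end{align}
  Conversely, take a principal $T$-bundle with connection $\theta$ over an open
  set $\cU\subset\bR^4$ with coordinates $\nu$, and a positive definite
  symmetric matrix $V=B^{-1}$ of functions on $\cU$. Then~\eqref{eq:Phi} is an
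  invariant $\Spin(7)$-structure with metric~\eqref{eq:g}, and~\eqref{eq:nu}
  holds.
\end{proposition}

As $\adj(V)=\det(V)B$, these are the expressions of~\cite[Prop.~3.2]{MS}.

\begin{proof}
  Put $A=V^{1/2}$ and $s=\det A$. Let $\eta_0,\dots,\eta_3$ be a basis for the
  covectors at a point that annihilate $\xi$, and substitute
  \begin{equation}
    \label{eq:subst}
    dx=sA^{-1}\eta,\qquad dy=A^{-1}\theta
  \end{equation}
  into~\eqref{eq:Phi0}. Then $dx_j\wedge dy_j=s\,\eta^tB\theta$ and
  $dz_{0123}=s^{-1}\bigwedge_j(s\eta_j+i\theta_j)$. So $\Phi_0$ and the Euclidean
  metric become \eqref{eq:Phi} and~\eqref{eq:g}, with $\eta$ in place of $d\nu$.
  Only the second term of~\eqref{eq:Phi} survives contraction with three of the
  $U_a$, and it shows that the right-hand side of~\eqref{eq:nu} is $\eta_i$.

  Taking $\eta=d\nu$ proves the converse statement. For the direct one, the
  vectors $A_{ab}U_b$ at $p\in M_0$ are orthonormal and isotropic.
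  By~\ref{it:quad}, we may identify $(T_pM,\Phi)$ with $(\bR^8,\Phi_0)$ so that
  they are the $\partial_{y_a}$. Then~\eqref{eq:subst} holds with
  $\eta=s^{-1}A\,dx$, and~\eqref{eq:nu} gives $d\nu=\eta$. In particular, $d\nu$
  has rank four.
\end{proof}

\subsection{Closedness of the four-form}

Write $\partial_i=\partial/\partial\nu_i$ and express the curvature as
\begin{equation*}
  \omega_c=d\theta_c=\tfrac12W_c^{ij}\mu_{ij},\qquad W_c^{ij}=-W_c^{ji}.
\end{equation*}
The relations $d\nu_k\wedge\mu_{ij}=\delta_{kj}\mu_i-\delta_{ki}\mu_j$ and
$d\nu_k\wedge\mu_i=\delta_{ki}\mu$ give
\begin{equation}
  \label{eq:rules}
  d\nu_a\wedge\omega_c=W_c^{ia}\mu_i,\qquad
  d\nu_{ij}\wedge\omega_c=W_c^{ij}\mu,\qquad
  d\omega_c=\partial_jW_c^{ij}\mu_i.
\end{equation}
Now introduce the two-forms $\beta_{ab}=V_{ai}V_{bj}\mu_{ij}$. They satisfy
\begin{gather}
  \label{eq:dbeta}
  d\beta_{ab}=\partial_k(V_{ai}V_{bk}-V_{ak}V_{bi})\,\mu_i,\\
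  \label{eq:Jacobi}
  \tfrac12\varepsilon_{abce}\,\beta_{ab}=\det(V)B_{ci}B_{ej}\,d\nu_{ij},
\end{gather}
the second equation being Jacobi's relation between the minors of $V$ and the
complementary minors of $V^{-1}$. By~\eqref{eq:Jacobi}, the last term
of~\eqref{eq:Phi} is $-\frac12\Theta_{ab}\wedge\beta_{ab}$, so
\begin{equation*}
  \Phi=\det(V)\,\theta_a\wedge\mu_a+\Theta_a\wedge d\nu_a
  -\tfrac12\Theta_{ab}\wedge\beta_{ab}.
\end{equation*}
We have $d\Theta_a=\Theta_{ab}\wedge\omega_b$ and
$d\Theta_{ab}=\varepsilon_{abce}\,\theta_e\wedge\omega_c$, whilst
$\omega_a\wedge\mu_a=0$ since the base is four-dimensional. Differentiating and
using \eqref{eq:Jacobi} and~\eqref{eq:rules}, we obtain
\begin{equation*}
  \begin{split}
    d\Phi&=\tfrac12\Theta_{ab}\wedge
    (d\nu_a\wedge\omega_b-d\nu_b\wedge\omega_a-d\beta_{ab})\\
    &\qquad-\bigl(\partial_e\det(V)+\det(V)B_{ej}B_{ci}W_c^{ij}\bigr)\,
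    \theta_e\wedge\mu.
  \end{split}
\end{equation*}
The two lines have different degrees in $\theta$. By \eqref{eq:rules}
and~\eqref{eq:dbeta}, the equation $d\Phi=0$ is therefore equivalent to the pair
\begin{gather}
  \label{eq:first}
  W_b^{ia}-W_a^{ib}=\partial_k(V_{ai}V_{bk}-V_{ak}V_{bi}),\\
  \label{eq:second}
  B_{ci}W_c^{ij}+V_{jk}\,\partial_k\log\det(V)=0.
\end{gather}

Equation~\eqref{eq:first} has at most one solution, for the same reason that the
Levi-Civita connection is unique. The difference $w_b^{ia}$ of two solutions is
symmetric in $a,b$ and skew in $i,a$, hence zero. It has the solution
\begin{equation}
  \label{eq:W}
  W_c^{ij}=\partial_k(V_{ik}V_{jc}-V_{jk}V_{ic}),
\end{equation}
since the terms $\partial_k(V_{ik}V_{ab})$ cancel in $W_b^{ia}-W_a^{ib}$.

Put $D_j=\partial_kV_{jk}$. Expanding~\eqref{eq:W} gives
\begin{equation*}
  W_c^{ij}=D_iV_{jc}+V_{ik}\partial_kV_{jc}-D_jV_{ic}-V_{jk}\partial_kV_{ic},
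\end{equation*}
and so
\begin{equation*}
  B_{ci}W_c^{ij}=D_j+D_j-4D_j-V_{jk}\,\partial_k\log\det(V).
\end{equation*}
Thus~\eqref{eq:second} says exactly that $V$ is divergence-free,
\begin{equation}
  \label{eq:div}
  \partial_kV_{jk}=0,\qquad j=0,\dots,3,
\end{equation}
and then~\eqref{eq:W} reads
\begin{equation}
  \label{eq:curv}
  W_c^{ij}=V_{ik}\partial_kV_{jc}-V_{jk}\partial_kV_{ic}.
\end{equation}

Finally, curvature forms are closed. Given \eqref{eq:div} and~\eqref{eq:curv},
we have
$\partial_jW_c^{ij}=\partial_jV_{ik}\,\partial_kV_{jc}
-V_{jk}\,\partial_j\partial_kV_{ic}$. So by~\eqref{eq:rules}, $d\omega=0$ is the
quasi-linear elliptic system
\begin{equation}
  \label{eq:elliptic}
  L(V)+Q(dV)=0,\qquad
  L=V_{jk}\partial_j\partial_k,\quad
  Q(dV)_{ab}=-\partial_jV_{ak}\,\partial_kV_{bj}.
\end{equation}
We have now proved the first of the two theorems.

\begin{theorem}[{\cite[Thm.~3.3]{MS}}]
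  \label{thm:ansatz}
  On the open dense set $M_0$ of principal orbits, every toric
  $\Spin(7)$-manifold is given by \eqref{eq:Phi} and~\eqref{eq:g}.

  In the other direction, a principal $T^4$-bundle with connection over an open
  set $\cU\subset\bR^4$ and a positive definite $V\colon\cU\to S^2(\bR^4)$
  determine a $\Spin(7)$-structure by~\eqref{eq:Phi}. It is torsion-free, and so
  toric, if and only if the curvature is given by~\eqref{eq:curv} and $V$
  satisfies \eqref{eq:div} and~\eqref{eq:elliptic}. \qed
\end{theorem}

To compare with the formulae of~\cite[\S3.1]{MS}, suspend the summation
convention and let $(\ell ijk)$ be an even permutation. The coefficients of
$d\nu_{\ell i}$ and $d\nu_{ij}$ in $\omega_\ell$ are
$z_\ell^{\ell i}=W_\ell^{jk}$ and $z_\ell^{ij}=W_\ell^{\ell k}$. The longer
expressions given there for these and for $Q$ result from ours on
using~\eqref{eq:div} to eliminate each derivative $\partial_aV_{aa}$.

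\section{Singular orbits and the orbit space}
\label{sec:sing}

Let $M$ be a toric $\Spin(7)$-manifold, and write $\bar\nu\colon M/T\to\bR^4$
for the map induced by $\nu$. From now on, bases of the Lie algebra are integral.
We need only the following coarse information about $\nu$.

\begin{lemma}
  \label{lem:tube}
  Let $\cT$ be a tube around an orbit. Then
  \begin{enumerate}
  \item $\cT\setminus M_0$ is a finite union of submanifolds of codimension at
    least four;
  \item $\nu(\cT\setminus M_0)$ lies in a union $\Lambda$ of at most three
    straight lines;
  \item each fibre of $\nu$ in $\cT$ consists of at most countably many orbits.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the description of stabilisers in \S\ref{sec:actions}, the set
  $(\cT\setminus M_0)/T$ is empty, or an open interval, or three open intervals
  together with a common end point. Call the intervals \emph{edges} and the end
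  point a \emph{vertex}. Over a vertex lies a two-torus. Over an edge lies a
  four-dimensional submanifold $S$ whose points all have the same circle $K$ as
  stabiliser. This gives~(i).

  Choose the basis so that $U_3$ generates $K$. As $U_3$ vanishes on $S$,
  equation~\eqref{eq:nu} gives $d\nu_0=d\nu_1=d\nu_2=0$ along $S$. For $q\in S$,
  the subspace of $T_qM$ fixed by $K$ is four-dimensional by
  Lemma~\ref{lem:stab}, so it equals $T_qS$. It contains the cross product of
  $U_0,U_1,U_2$, on which $d\nu_3$ is non-zero. Hence $\bar\nu$ maps the edge
  injectively into a line parallel to the $\nu_3$-axis. By continuity, the image
  of a vertex lies on the lines of its edges, and~(ii) follows.

  A fibre of $\bar\nu$ meets each edge at most once. It meets the manifold
  $M_0/T$ in a discrete set, by Proposition~\ref{prop:form}. This gives~(iii).
\end{proof}

Recall the principle of general position. Let $Z$ be a closed subset of a
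connected manifold $X$ that is a finite union of submanifolds of codimension at
least $k$. If $k\geqslant2$, then $X\setminus Z$ is dense and connected. If
$k\geqslant3$ and $X$ is simply connected, then so is $X\setminus Z$. Indeed,
paths and discs, respectively, can be moved off $Z$ relative to their boundaries
by transversality~\cite[Ch.~3]{Hir}.

\subsection{The covering argument}

Fix $p\in M$, a tube $\cT$ around its orbit, and $\Lambda$ as in
Lemma~\ref{lem:tube}. By part~(iii) of that lemma, $r$ takes only countably many
values on the fibre of $\nu$ through $p$. So there are arbitrarily small
$\epsilon>0$ for which the compact set $\nu(\{r=\epsilon\})$ does not contain
$\nu(p)$. Choose such an $\epsilon$, and an open ball $D$ around $\nu(p)$
disjoint from this compact set. Let $P$ be the connected component of $p$ in
\begin{equation*}
  \{r<\epsilon\}\cap\nu^{-1}(D)=\{r\leqslant\epsilon\}\cap\nu^{-1}(D).
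\end{equation*}
The left-hand description shows that $P$ is open, and it is invariant because $T$
is connected. The right-hand description shows that $\nu\colon P\to D$ is proper,
since $\{r\leqslant\epsilon\}$ is compact and components are closed.

Put $P'=P\setminus\nu^{-1}(\Lambda)$, which is contained in $M_0$. By general
position and Lemma~\ref{lem:tube}(i), the open set $P\cap M_0$ is non-empty and
connected. On it $\nu$ is a submersion, so $P'$ is obtained from $P\cap M_0$ by
removing at most three closed submanifolds of codimension three. Thus $P'$ is
non-empty and connected too. Now
\begin{equation}
  \label{eq:cover}
  \bar\nu\colon P'/T\longrightarrow D\setminus\Lambda
\end{equation}
is a proper local diffeomorphism between connected manifolds, hence a covering.
As lines have codimension three in $\bR^4$, the target is simply connected.
Therefore \eqref{eq:cover} is a bijection.

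The image $\nu(P)$ is closed in $D$, by properness, and contains the dense set
$D\setminus\Lambda$. So $\nu(P)=D$. Since $p$ was arbitrary and $\epsilon$ could
be taken arbitrarily small, this proves that $\bar\nu$ is an open map on all of
$M/T$.

Suppose two distinct points of $P/T$ had the same image. They have disjoint open
neighbourhoods in $P/T$, whose images are open and overlap. The overlap contains
a point of $D\setminus\Lambda$, and this point has two preimages
under~\eqref{eq:cover}, which is impossible. Hence $\bar\nu\colon P/T\to D$ is a
continuous open bijection, that is, a homeomorphism.

These homeomorphisms form an atlas on the second countable Hausdorff space $M/T$,
and all its transition maps are restrictions of the identity. This completes the
proof of the second theorem.

\begin{theorem}[{\cite[Thm.~4.1]{MS}}]
  \label{thm:orbit}
  For any toric $\Spin(7)$-manifold $M$, the map $\bar\nu\colon M/T^4\to\bR^4$ is
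  a local homeomorphism. In particular, $M/T^4$ is homeomorphic to a smooth
  four-manifold. \qed
\end{theorem}

If $(Y,\varphi)$ is a toric $\G_2$-manifold in the sense of~\cite{MSG2}, then
$S^1\times Y$ with the form $dt\wedge\varphi+{*\varphi}$ is a toric
$\Spin(7)$-manifold. Up to sign, the components of $\nu$ are the multi-moment
maps of $\varphi$ and ${*\varphi}$. So Theorem~\ref{thm:orbit} contains the
corresponding statement for $Y/T^3$.

\subsection{The trivalent graph}

For completeness, we also recover the description of the singular set. As
in~\cite{MSlarge}, the condition at a vertex comes from viewing two components of
$\nu$ as ordinary moment maps.

\begin{proposition}[{\cite[Prop.~4.2]{MS}}]
  In the charts given by $\bar\nu$, the singular orbits form a trivalent graph.
  Its edges are straight, with rational directions, and at each vertex the three
  outgoing primitive direction vectors have sum zero.
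\end{proposition}

\begin{proof}
  The proof of Lemma~\ref{lem:tube} gives everything except the last assertion.
  Let $p$ have stabiliser $H\cong T^2$. As $H$ is a subtorus, we may choose the
  integral basis so that $U_2$ and $U_3$ generate $H$ and act on the slice in
  $N=\bC^3$ by $\diag(i,0,-i)$ and $\diag(0,i,-i)$. By~\ref{it:pair}, the
  restriction of $\Phi(U_0,U_1,\any,\any)$ to the slice is
  $c\sum_{j=1}^3dx_j\wedge dy_j+O(\abs z)$ for some $c\ne0$. Normalising
  $\nu(p)=0$ and integrating~\eqref{eq:nu}, we get
  \begin{equation*}
    \nu_2=\tfrac c2(\abs{z_3}^2-\abs{z_2}^2)+O(\abs z^3),\qquad
    \nu_3=\tfrac c2(\abs{z_1}^2-\abs{z_3}^2)+O(\abs z^3).
  \end{equation*}
  On each complex coordinate axis $U_2$ and $U_3$ are linearly dependent, so
  $\nu_0=\nu_1=0$ there. The three straight edges therefore leave the vertex in
  the directions $c(0,0,0,1)$, $c(0,0,-1,0)$ and $c(0,0,1,-1)$. After division by
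  $\abs c$, these are primitive integral vectors with sum zero.
\end{proof}

\end{document}
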